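\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\mathbb{C}^*}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dimensions of escaping sets in $\mathbb C^*$]{Dimensions of the escaping sets of transcendental self-maps of the punctured plane}
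\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic self-map of $\CS=\C\setminus\{0\}$ with essential singularities at $0$ and $\infty$. Mart\'i-Pete proved that the Julia set contains fast escaping points with any given essential itinerary. We show that, in every neighbourhood of every point of the Julia set, these points form a set of packing dimension $2$ and Hausdorff dimension at least $1+1/q$, where $q\in[1,\infty]$ measures the growth of $f$. The bound is attained for every $q$. We also estimate the dimension of the set of points that follow a given sequence of annuli, and deduce that the Julia set always has Hausdorff dimension greater than $1$. Nothing is assumed about the singular values of $f$ or the regularity of its growth.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{transcendental self-map of} $\CS=\C\setminus\{0\}$ is a holomorphic function $f:\CS\to\CS$ that has an essential singularity at each of $0$ and $\infty$. Equivalently,
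\begin{equation}\label{eq:form}
f(z)=z^d\exp\bigl(g(z)+h(1/z)\bigr)
\end{equation}
for some $d\in\Z$ and some non-constant entire functions $g$ and $h$. The study of the iterates $f^n$ of these maps began with R\aa dstr\"om \cite{Rad53}. The \textit{Julia set} $J(f)$ consists of the points of $\CS$ near which the iterates do not form a normal family, and the \textit{escaping set} is
$$
I(f):=\bigl\{z\in\CS\ :\ \bigl|\log|f^n(z)|\bigr|\to\infty\text{ as }n\to\infty\bigr\}.
$$

For a transcendental entire function, Eremenko \cite{Ere89} proved by Wiman--Valiron theory that the Julia set contains escaping points; see \cite{BR25} for a survey of the theory that followed. In $\CS$ an escaping orbit can visit the neighbourhoods of $0$ and $\infty$ in any order, and this order is recorded by a sequence $e\in\{0,\infty\}^\N$ called an \textit{essential itinerary}. Write $M(r)$ and $m(r)$ for the maximum and minimum of $|f|$ on the circle $|z|=r$. By \cite[Lemma~2.1]{Mar18},
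\begin{equation}\label{eq:Mm}
\log M(r)\ge 2|\log r|\quad\text{and}\quad \log m(r)\le -2|\log r|,\quad\text{if $|\log r|$ is large.}
\end{equation}
The following definition is due to Mart\'i-Pete \cite{Mar18}.

\begin{dfn}[Fast escaping set]\label{dfn:fast}
Let $e\in\{0,\infty\}^\N$ and let $R$ be large. Put $R_0=R$ if $e_0=\infty$ and $R_0=1/R$ if $e_0=0$. For $n>0$, put $R_n=M(R_{n-1})$ if $e_n=\infty$ and $R_n=m(R_{n-1})$ if $e_n=0$. Then $A_e(f)$ is the set of $z\in\CS$ for which there are $\ell,k\in\N$ such that, for all $n\in\N$,
$$
|f^{n+\ell}(z)|\ge R_{n+k}\ \text{ if } e_{n+k}=\infty,\qquad |f^{n+\ell}(z)|\le R_{n+k}\ \text{ if } e_{n+k}=0.
$$
\end{dfn}

The set $A_e(f)$ is a completely invariant subset of $I(f)$ and does not depend on $R$. Mart\'i-Pete showed that $A_e(f)\cap J(f)\neq\emptyset$ for every $e$ \cite[Theorem~1.1]{Mar18}. He also showed that $J(f)=\partial A_e(f)$ and constructed continua in $A_e(f)$, and one can deduce from his work that $A_e(f)\cap J(f)$ has Hausdorff dimension at least~$1$. Later papers deal with curves of escaping points \cite{FM17}, with connectedness \cite{EMS1,EMS2} and with quasiregular analogues \cite{NS19}. Here we ask how large $A_e(f)\cap J(f)$ must be.

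For entire functions, dimension estimates of this kind start with McMullen \cite{McM87}. The results closest to ours are the following, where $\mathcal B$ is the class of transcendental entire functions with a bounded set of singular values, and $\dimH$ and $\dimP$ denote Hausdorff and packing dimension.
\begin{enumerate}
\item[D1)] If $f\in\mathcal B$, $q\ge1$ and $\limsup_{r\to\infty}\log\log\log M(r)/\log\log r\le q$, then $\dimH I(f)\ge 1+1/q$. It is enough that $f$ has a logarithmic tract in which it grows at most at this rate (Bergweiler, Karpi\'nska and Stallard \cite{BKS09}).
\item[D2)] If $M(r)$ grows sufficiently regularly, in a sense that forces $f$ to have finite order, then $\dimH(I(f)\cap J(f))=2$ (Bergweiler and Karpi\'nska \cite{BK10}). See Sixsmith \cite{Six15} for a related result on fast escaping points.
\item[D3)] If $\log\log M(r)/\log\log r\to\infty$ and $f$ has no multiply connected Fatou component, then $\dimP(I(f)\cap J(f))=2$ (Bergweiler \cite{Ber12}).
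\end{enumerate}
A self-map $f$ of $\CS$ lifts under the exponential map to an entire function whose Julia set is $\exp^{-1}(J(f))$ \cite{Ber95}. Applying such results to the lift gives information about $J(f)$; for example, (D3) gives $\dimP J(f)=2$. It gives none about $I(f)$ or $A_e(f)$, because an orbit of the lift can tend to infinity inside a vertical strip.

We measure the growth of a transcendental self-map of $\CS$ by
$$
q(f):=\max\left\{1,\ \limsup_{|\log r|\to\infty}\frac{\log\log\log\log M(r)}{\log|\log r|}\right\}\in[1,\infty].
$$
Our main result, in which $1/\infty=0$, is the following.

\begin{thm}\label{thm:main}
Let $f$ be a transcendental self-map of $\CS$, let $e\in\{0,\infty\}^\N$, and let $U\subseteq\CS$ be an open set that meets $J(f)$. Then
$$
\dimP\bigl(A_e(f)\cap J(f)\cap U\bigr)=2\quad\text{and}\quad\dimH\bigl(A_e(f)\cap J(f)\cap U\bigr)\ge 1+\frac1{q(f)}.
$$
In particular, the Hausdorff dimension is $2$ if the functions $g$ and $h$ in \eqref{eq:form} have finite order.
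\end{thm}

The bound has the same form as (D1), but no logarithmic tract is required, and $q(f)$ involves four logarithms of $M(r)$ rather than three. So a map that satisfies the growth condition of (D1) at both singularities, with any finite exponent, has $q(f)=1$.

Mart\'i-Pete also constructed orbits whose itineraries through a family of annuli are periodic, bounded, unbounded but not escaping, or slowly escaping \cite[Theorem~1.2]{Mar18}. Our second result bounds the dimension of such sets of orbits from below.

\begin{thm}\label{thm:annular}
There is an absolute constant $C>1$ with the following property. Let $f$ be a transcendental self-map of $\CS$ and let $R=R(f)$ be sufficiently large. Suppose that the positive numbers $r_n$ satisfy
$$
|\log r_n|\ge\log R\quad\text{and}\quad m(r_n)\le r_{n+1}\le M(r_n),\quad\text{for } n\in\N.
$$
Then the set
$$
\bigl\{z\in J(f)\ :\ r_n/C\le|f^n(z)|\le Cr_n\text{ for all }n\in\N\bigr\}
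$$
has Hausdorff dimension at least $1$, and greater than $1$ if $(\log r_n)$ is bounded. In particular, $\dimH J(f)>1$.
\end{thm}

By \eqref{eq:Mm}, every sequence with $\log R\le|\log r_n|$ and $|\log r_{n+1}|\le2|\log r_n|$ is allowed. This includes constant sequences, and sequences that escape arbitrarily slowly with any essential itinerary.

The last assertion of Theorem~\ref{thm:annular} is false for transcendental entire functions, by an example of Bishop \cite{Bis18}. It was proved for the class $\mathcal B$ by Stallard \cite{Sta96}. The version for bounded orbits was proved for maps with a logarithmic tract by Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ09}, and under a weaker restriction on the singular values by Waterman \cite{Wat}. For the dimension of slowly escaping sets of entire functions, see \cite{BP13,Six16}.

Finally, the bound $1+1/q(f)$ in Theorem~\ref{thm:main} and the bound $1$ in Theorem~\ref{thm:annular} are best possible, even if all escaping points are counted.

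\begin{thm}\label{thm:sharp}
For each $q\in[1,\infty]$ there is a transcendental self-map $f$ of $\CS$ such that $q(f)=q$ and, for all $e\in\{0,\infty\}^\N$,
$$
\dimH\bigl(A_e(f)\cap J(f)\bigr)=\dimH I(f)=1+\frac1q.
$$
\end{thm}

As in \cite{McM87,BKS09}, we obtain the lower bounds by distributing mass on a Cantor set built from inverse branches. To find these branches without control of the singular values, we use an estimate of Wiman--Valiron type for $\log f$, rather than for $f$, which holds on a fixed proportion of a disc on which the growth is regular. The idea of finding many inverse branches from estimates of a logarithmic derivative comes from \cite{BK10,Ber12}. The area estimates there lose a small power of the Nevanlinna characteristic, and the sharp bound in Theorem~\ref{thm:main} requires us to avoid this loss.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:lift} collects some facts about the lift of $f$. In Section~\ref{sec:covering} we prove the covering result, Theorem~\ref{thm:covering}, on which all our lower bounds rest. Section~\ref{sec:trees} describes the Cantor sets that we use. Theorems~\ref{thm:annular}, \ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:annular}, \ref{sec:main} and~\ref{sec:sharp}, respectively.

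\medskip
\noindent\textbf{Notation.} We write $\N=\{0,1,2,\dots\}$, $D(a,r)=\{z:|z-a|<r\}$ and $\D=D(0,1)$. If $D=D(a,r)$, then $kD=D(a,kr)$. The relation $u\lesssim v$ means that $u\le cv$ for a constant $c$, which is absolute except in Section~\ref{sec:sharp}, and $u\asymp v$ means that $u\lesssim v\lesssim u$. We refer to \cite{Fal03} for the basic properties of dimensions. In particular, $\dimH$ and $\dimP$ are countably stable and are not increased by Lipschitz maps, so they are preserved by taking images and preimages under non-constant holomorphic maps.

\section{Properties of the lift}\label{sec:lift}

Let $f$ be as in \eqref{eq:form}, and put
$$
P(w):=g(\E^w)+h(\E^{-w}),\qquad F(w):=dw+P(w).
$$
Then $P$ is $2\pi i$-periodic and $\exp\circ F=f\circ\exp$. By the three circles theorem,
$$
B(x):=\log\max_{y\in\R}|P(x+iy)|
$$
is a convex function on $\R$. Let $\nu(x)$ be the right derivative of $B$ if $x>0$, and minus the left derivative of $B$ if $x<0$.

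\begin{lem}\label{lem:B}
There is $x_0\ge1$ such that the following hold on each of the half-lines $x\ge x_0$ and $x\le-x_0$:
\begin{enumerate}
\item[i)] $B$ and $\nu$ are non-decreasing functions of $|x|$, with $B(x)\ge|x|/2$ and $\nu(x)\ge1/2$;
\item[ii)] $|\log M(\E^x)|\le2\E^{B(x)}$ and $|\log m(\E^x)|\le2\E^{B(x)}$;
\item[iii)] if $q(f)<p<\infty$, then $\log\nu(x)=o(|x|^p)$ as $|x|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The Laurent series of $g(z)+h(1/z)$ has non-zero terms of both positive and negative degree, so Cauchy's inequalities give $B(x)\ge|x|-O(1)$. Together with convexity, this proves (i). Part (ii) then follows from $|\re F(x+iy)|\le|dx|+\E^{B(x)}$.

For (iii), let $x\to+\infty$; the other case is symmetric. For large $r$ we have $\max_{|z|=r}\re g(z)\le2\log M(r)$, so the Borel--Carath\'eodory inequality gives
$$
\nu(x)\le B(x+1)-B(x)\le B(x+1)\le\log\log M(2\E^{x+1})+O(1).
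$$
If $q(f)<p'<p$, then the right-hand side is at most $\exp(x^{p'})$ for large $x$.
\end{proof}

We will recognise points of the Julia set by the following standard argument.

\begin{lem}\label{lem:julia}
Suppose that $|\re F^n(w)|\ge1$ for all $n\in\N$, and that the sequence $|(F^n)'(w)|/|\re F^n(w)|$ is unbounded. Then $\E^w\in J(f)$.
\end{lem}

\begin{proof}
Otherwise the maps $f^n\circ\exp$ are equicontinuous at $w$ in the spherical metric. Then there is $\delta>0$ such that none of them takes a value of modulus $1$ in $D(w,\delta)$. Each harmonic function $\re F^n$ therefore has constant sign in this disc, and Harnack's inequality gives $|(F^n)'(w)|\le2|\re F^n(w)|/\delta$, a contradiction.
\end{proof}

By a \textit{branch} we mean a holomorphic function $\varphi$, defined on a disc, such that $f\circ\exp\circ\,\varphi=\exp$. Equivalently, $F(\varphi(v))-v$ is a constant in $2\pi i\Z$. Branches are univalent, and composing a branch on either side with a translation by an element of $2\pi i\Z$ gives another branch.

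\section{A covering theorem}\label{sec:covering}

We first show that a function which grows regularly on a disc is close to an exponential function near a definite proportion of the points of the disc.

\begin{lem}\label{lem:WV}
There are absolute constants $c_0>0$, $C_0\ge3$ and $N_0\ge100$ with the following property. Let $N\ge N_0$ and let $G$ be an entire function such that $G(0)=1$,
$$
\log|G(z)|\le8N\ \text{ for }|z|\le4,\quad\text{and}\quad\log|G(-r)|\le-Nr\ \text{ for }0<r<1.
$$
Then there is a set $E\subseteq\D$ with $\area E\ge c_0$ such that, for each $a\in E$, we have $|G(a)|\ge\E^{-C_0N}$, the number $\tau=G'(a)/G(a)$ satisfies $N/8\le|\tau|\le C_0N$, and
$$
G(a+\zeta/\tau)=G(a)\exp\bigl(\zeta+\eta(\zeta)\bigr),\quad\text{for }|\zeta|\le10,
$$
where $\eta$ is holomorphic and $|\eta|\le1/2$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_n$ be the zeros of $G$ in $D(0,2)$, with multiplicity. By Jensen's formula, $n\le8N/\log2\le12N$. In $D(0,2)$ write
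$$
G(z)=\E^{Q(z)}\prod_{j=1}^n\frac{2(z-z_j)}{4-\overline{z_j}z}.
$$
Then $\re Q(0)\ge0$, and $\re Q\le8N$ by the maximum principle. The Borel--Carath\'eodory and Cauchy inequalities give $|Q'|,|Q''|\lesssim N$ in $D(0,3/2)$. Hence $T:=G'/G$ satisfies, in that disc,
\begin{equation}\label{eq:T}
|T(z)|\lesssim N+\sum_{j=1}^n\frac1{|z-z_j|},\qquad|T'(z)|\lesssim N+S(z),
\end{equation}
where $S(z):=\sum_{j}|z-z_j|^{-2}$. By Minkowski's inequality, $\|T\|_{L^{3/2}(\D)}\lesssim N$.

Let $0<r<1$ be such that $G$ has no zeros on the circle $|z|=r$. This circle contains a point where $\log|G|\ge0$ and a point where $\log|G|\le-Nr$, so $\int_{|z|=r}|T|\,|dz|\ge2Nr$. Integrating with respect to $r$ gives $\int_\D|T|\ge N$. Therefore the set $E_0:=\{z\in\D:|T(z)|\ge N/8\}$ satisfies
$$
\frac N2\le\int_{E_0}|T|\le\|T\|_{L^{3/2}(\D)}(\area E_0)^{1/3},
$$
and so $\area E_0\ge3c_0$ for an absolute constant $c_0>0$.

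We now remove two sets from $E_0$. By subharmonicity $\int_\D\log|G|\ge0$, and hence $\int_\D\log^+(1/|G|)\le8\pi N$. Also $\int_\D|T|\lesssim N$. By Chebyshev's inequality, if $C_0$ is a large absolute constant, then the subset of $\D$ where $|G|<\E^{-C_0N}$ or $|T|>C_0N$ has area at most $c_0$. This is the first set.

The discs $D(z_j,N^{-2/3})$ have total area $O(N^{-1/3})$, and the integral of $S$ over the rest of $\D$ is $O(N\log N)$. So, if $N_0$ is large, the union of these discs with $\{z\in\D:S(z)>N^{3/2}\}$ has area at most $c_0$. This is the second set. Let $E$ be what remains of $E_0$.

Let $a\in E$ and $|z-a|\le80/N$. If $N_0$ is large, then $|z-z_j|\ge|a-z_j|/2$ for all $j$. Thus $G(z)\ne0$ and, by \eqref{eq:T}, $|T'(z)|\lesssim N^{3/2}$. Since $10/|\tau|\le80/N$, Taylor's formula for $\log G$ at $a$ gives the required representation with $|\eta|\lesssim N^{3/2}N^{-2}$. Hence $|\eta|\le1/2$ if $N_0$ is large.
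\end{proof}

For a disc $D(X,L)$ with $X\in\R$ and $|X|>L$, let $X^-$ and $X^+$ be the endpoints of its real diameter, labelled so that $|X^\pm|=|X|\pm L$.

\begin{thm}\label{thm:covering}
There are an absolute constant $L_*\ge1$ and a constant $x_1=x_1(f)\ge x_0$ with the following property. Let $\Delta=D(X,L)$, where $X\in\R$, $L\ge L_*$ and $|X|-L\ge x_1$, and let $\lambda\in[0,1]$ satisfy
\begin{equation}\label{eq:lambda}
\lambda\log_2\bigl(4\nu(X^+)\bigr)\le L/L_*.
\end{equation}
Then there are finitely many pairwise disjoint discs $V_a=D(a,t_a)\subseteq\Delta$, numbers $Y_a$, and weights $\mu_a>0$ with sum $1$, such that:
\begin{enumerate}
\item[a)] $100\,\E^{B(X^-)}\le Y_a\le\E^{B(X^+)}$ and $(\log Y_a)^{-2}\le t_a\le160$;
\item[b)] for each $b\in\C$ with $|b|=Y_a$, there is a branch $\varphi_{a,b}:D(b,Y_a/2)\to V_a$ with $|\varphi_{a,b}'|\asymp t_a/Y_a$ and $|\varphi_{a,b}'|\le1/2$;
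\item[c)] for every disc $D$ of radius $t$,
$$
\sum_{V_a\subseteq D}\mu_a\lesssim\frac{1+t}{L^2}\min\Bigl\{t,\frac{t^2}\lambda\Bigr\},
$$
where the minimum is $t$ if $\lambda=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $X>0$, since replacing $f(z)$ by $1/f(1/z)$ replaces $F(w)$ by $-F(-w)$ and $B(x)$ by $B(-x)$.

\smallskip
\textit{Step 1: intervals of regular growth.} For integers $k\ge-1$, put
$$
I_k:=\{x:|x-X|\le L/2,\ 2^k\le\nu(x)<2^{k+1}\},\qquad\ell(k):=\max\{\lambda,\,2N_02^{-k/2}\}.
$$
By Lemma~\ref{lem:B}(i), the sets $I_k$ are intervals that partition $[X-L/2,X+L/2]$, and at most $\log_2(4\nu(X^+))$ of them are non-empty. Place in each $I_k$ as many disjoint open intervals of length $(C_0+5)\ell(k)$ as possible. By \eqref{eq:lambda}, the length left uncovered is at most
$$
(C_0+5)\sum_{I_k\ne\emptyset}\ell(k)\le(C_0+5)(L/L_*+10N_0)\le L/2,
$$
provided that $L_*$ is large. List all the chosen intervals as
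$$
(\xi_j^-,\ \xi_j+4l_j),\quad\text{where }\xi_j^-=\xi_j-(C_0+1)l_j,
$$
with $l_j=\ell(k)$ if the $j$th interval lies in $I_k$. For this $k$, put $\nu_j=2^k$ and $N_j=\nu_jl_j$. The slope of $B$ on the $j$th interval lies between $\nu_j$ and $2\nu_j$, and
\begin{equation}\label{eq:lj}
\sum_jl_j\asymp L,\qquad\lambda\le l_j\le3N_0,\qquad N_j\ge2N_0\sqrt{\nu_j}\ge N_0.
\end{equation}

\smallskip
\textit{Step 2: a row of discs.} Choose $w_j$ with $\re w_j=\xi_j$, $|\im w_j|\le\pi$ and $|P(w_j)|=\E^{B(\xi_j)}$. The function $G(z)=P(w_j+l_jz)/P(w_j)$ satisfies
$$
\log|G(z)|\le B(\xi_j+l_j\re z)-B(\xi_j),
$$
so Lemma~\ref{lem:WV} applies to it with $N=N_j$. Let $E_j$ be the resulting set. Put $t_j=80/\nu_j\le\min\{l_j,160\}$, and let $\mathcal A_j$ be a maximal subset of $w_j+l_jE_j$ whose points are at least $2t_j$ apart. For $a\in\mathcal A_j$, put $t_a=t_j$, $V_a=D(a,t_j)$ and $Y_a=|P(a)|$. These discs are disjoint and lie in $D(w_j,2l_j)$, and the discs $2V_a$ cover $w_j+l_jE_j$. Comparing areas,
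\begin{equation}\label{eq:count}
\#\mathcal A_j\asymp(l_j/t_j)^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:Y}
B(X^+)\ge\log Y_a\ge B(\xi_j)-C_0N_j\ge B(\xi_j^-)+N_j\ge B(X^-)+N_j.
\end{equation}
Since $N_j\ge\max\{100,\sqrt{\nu_j}\}$, this proves (a).

\smallskip
\textit{Step 3: the branches.} Let $a\in\mathcal A_j$ and $\tau=P'(a)/P(a)$. Then $\nu_j/8\le|\tau|\le C_0\nu_j$ and, for $|\zeta|\le10$, the point $w=a+\zeta/\tau$ lies in $\overline{V_a}$ and satisfies $P(w)=P(a)\exp(\zeta+\eta(\zeta))$ with $|\eta|\le1/2$. Here $|w|\le\xi_j^-+O(1)$, whereas $|P(w)|\ge\E^{-11}Y_a\ge\exp(\xi_j^-/2)$ by \eqref{eq:Y}. So, if $x_1$ is large,
$$
F(a+\zeta/\tau)=P(a)\exp\bigl(\zeta+\tilde\eta(\zeta)\bigr),\quad\text{for }|\zeta|\le10,
$$
with $\tilde\eta$ holomorphic and $|\tilde\eta|\le1$. By Rouch\'e's theorem, $\zeta+\tilde\eta(\zeta)$ takes each value $u\in D(0,9)$ exactly once in $D(0,10)$, at a point $\chi(u)$. The function $\chi$ is holomorphic and $|\chi(u)-u|\le1$, so $|\chi'(u)-1|\le1/5$ for $|u|\le4$.

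If $|b|=Y_a$, then on $D(b,Y_a/2)$ there is a determination of $\log(v/P(a))$ with modulus at most $\pi+\log2<4$. Put
$$
\varphi_{a,b}(v):=a+\frac1\tau\,\chi\Bigl(\log\frac v{P(a)}\Bigr).
$$
Then $\varphi_{a,b}(v)\in V_a$, $F(\varphi_{a,b}(v))=v$ and $|\varphi_{a,b}'(v)|\asymp1/|\tau v|\asymp t_a/Y_a$. By (a), this derivative is at most $1/2$ if $x_1$ is large. This proves (b).

\smallskip
\textit{Step 4: translates and weights.} Let $\kappa$ be the least multiple of $2\pi$ greater than $2\pi+12N_0$. The discs constructed so far lie in the strip $|\im w|<\kappa/2$. Our family consists of all their translates by $i\kappa n$, where $n\in\Z$ and $|n|\le L/(4\kappa)$, with the same numbers $t_a,Y_a$ and the translated branches. These discs are disjoint, they lie in $\Delta$ if $L_*\ge2\kappa$, and they form $\asymp L$ rows.

Give each disc arising from $\mathcal A_j$ a weight proportional to $t_j^2/l_j$. By \eqref{eq:lj} and \eqref{eq:count}, the sum of $t_j^2/l_j$ over all the discs is $\asymp L^2$. Hence
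$$
\mu_a\asymp\frac{\area V_a}{L^2l_j}.
$$
Fix a row, and let $D_j$ be the translate of $D(w_j,2l_j)$ in this row. The discs of the row that lie in $D$ have total weight $\lesssim L^{-2}\sum_j\area(D\cap D_j)/l_j$. The discs $D_j$ have heights $4l_j$ and disjoint projections to $\R$, so the last sum is at most $8t$. Since $l_j\ge\lambda$, it is also at most $\pi t^2/\lambda$. As $D$ meets $O(1+t)$ rows, (c) follows.
\end{proof}

\section{Trees of discs}\label{sec:trees}

Repeated use of Theorem~\ref{thm:covering} leads to the following structure.

\begin{dfn}[Tree of discs]
A \textit{tree of discs} is a rooted tree in which each vertex $\omega$ has a finite non-empty set of children and carries a disc $\Delta_\omega=D(X_\omega,L_\omega)$. Each child $\omega'$ of $\omega$ also carries a branch $\varphi_{\omega'}:2\Delta_{\omega'}\to\Delta_\omega$ and a weight $\mu_{\omega'}>0$. For the children of any one vertex, the images of these branches are pairwise disjoint and the weights have sum $1$. The \textit{piece} of $\omega'$ is $\varphi_{\omega'}(\overline{\Delta_{\omega'}})$, and its \textit{relative size} is
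$$
\rho_{\omega'}:=|\varphi_{\omega'}'(X_{\omega'})|\,L_{\omega'}/L_\omega.
$$
\end{dfn}

Let $\Phi_\omega:2\Delta_\omega\to\C$ be the composition of the branches along the path from the root $o$ to $\omega$, with $\Phi_o$ the identity, and put $\delta_\omega:=|\Phi_\omega'(X_\omega)|L_\omega$. The \textit{limit set} is the compact set
$$
\Lambda:=\bigcap_{n\in\N}\ \bigcup_{\omega\text{ of depth }n}\Phi_\omega(\overline{\Delta_\omega}).
$$
By the Schwarz--Pick lemma, $\varphi_{\omega'}:2\Delta_{\omega'}\to2\Delta_\omega$ multiplies hyperbolic distances by at most $1/2$. So the diameters of the sets $\Phi_\omega(\overline{\Delta_\omega})$ tend to $0$ uniformly with the depth, and the points $w\in\Lambda$ correspond bijectively to the infinite paths $(\omega_n)$ from the root. The point $w_n:=\Phi_{\omega_n}^{-1}(w)$ lies in $\Delta_{\omega_n}$ and satisfies $f^n(\E^w)=\E^{w_n}$.

By Koebe's theorems, there is an absolute constant $K\ge1$ such that, if $\Delta=D(X,L)$ and $\psi$ is univalent in $2\Delta$, then
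\begin{gather}
K^{-1}|u-v|\le\frac{|\psi(u)-\psi(v)|}{|\psi'(X)|}\le K|u-v|,\quad\text{for }u,v\in\overline\Delta,\label{eq:koebe1}\\
\dist\bigl(\psi(\overline\Delta),\,\C\setminus\psi(2\Delta)\bigr)\ge L|\psi'(X)|/K.\label{eq:koebe2}
\end{gather}
In particular, if $\omega'$ is a child of $\omega$, then
\begin{equation}\label{eq:delta}
\delta_{\omega'}\ge\delta_\omega\,\rho_{\omega'}/K.
\end{equation}

The next lemma is a form of the mass distribution principle.

\begin{lem}\label{lem:mass}
Suppose that there are $s,C_1>0$ such that, for every vertex $\omega$,
\begin{enumerate}
\item[M1)] each child $\omega'$ of $\omega$ satisfies $\mu_{\omega'}\le(\rho_{\omega'}/K)^s$;
\item[M2)] for each disc $D$ of radius $t$, the children of $\omega$ whose pieces lie in $D$ have total weight at most $C_1(t/L_\omega)^s$.
\end{enumerate}
Then $\dimH\Lambda\ge s$.
\end{lem}

\begin{proof}
Let $\mu$ be the probability measure on $\Lambda$ for which the measure of $\Phi_\omega(\overline{\Delta_\omega})$ is the product of the weights along the path to $\omega$. By (M1) and \eqref{eq:delta}, this product is at most $(\delta_\omega/\delta_o)^s$. In particular, $\mu$ has no atoms.

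Let $Z\subseteq\Lambda$ be a closed set of positive diameter, and let $\omega$ be the deepest vertex such that $Z\subseteq\Phi_\omega(\overline{\Delta_\omega})$. By \eqref{eq:koebe1}, the set $Z'=\Phi_\omega^{-1}(Z)$ has diameter $t\le KL_\omega\diam Z/\delta_\omega$. It meets the pieces of at least two children of $\omega$. So, if it meets the piece of $\omega'$, then $\rho_{\omega'}L_\omega\le Kt$ by \eqref{eq:koebe2}, and this piece has diameter at most $2K^2t$ by \eqref{eq:koebe1}. All the pieces that meet $Z'$ therefore lie in one disc of radius $4K^2t$, and (M2) gives
$$
\mu(Z)\le\Bigl(\frac{\delta_\omega}{\delta_o}\Bigr)^sC_1\Bigl(\frac{4K^2t}{L_\omega}\Bigr)^s\le C_1\Bigl(\frac{4K^3}{\delta_o}\Bigr)^s(\diam Z)^s.
$$
Hence $\Lambda$ has positive $s$-dimensional Hausdorff measure.
\end{proof}

\begin{lem}\label{lem:treejulia}
Suppose that all the discs $\Delta_\omega$ lie in $\{w:|\re w|\ge1\}$, and that each $\varphi_\omega$ has the form $v\mapsto\varphi_{a,b}(v+2\pi ik)$, where $k\in\Z$ and $\varphi_{a,b}$ is given by Theorem~\ref{thm:covering}. Then $\exp\Lambda\subseteq J(f)$.
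\end{lem}

\begin{proof}
On the domain of such a branch we have $|\re v|\le2Y_a$, so $|\varphi_\omega'(v)|\lesssim1/|\re v|$, and also $|\varphi_\omega'(v)|\le1/2$. Let $w\in\Lambda$, with $\omega_n$ and $w_n$ as above. Since $F^n\circ\Phi_{\omega_n}$ is a translation by an element of $2\pi i\Z$, we have, for $n>0$,
$$
|(F^n)'(w)|=\prod_{j=1}^n|\varphi_{\omega_j}'(w_j)|^{-1}\gtrsim2^{n}|\re w_n|=2^{n}|\re F^n(w)|.
$$
Now apply Lemma~\ref{lem:julia}.
\end{proof}

\section{Annular itineraries}\label{sec:annular}

To follow a given sequence of annuli we take $b=iY_a$ in Theorem~\ref{thm:covering}. The disc $D(b,Y_a/2)$ then contains many vertical translates of the next target. Vertical translates are used for a similar purpose in \cite{BKZ09}.

\begin{proof}[Proof of Theorem~\ref{thm:annular}]
Let $L\ge L_*$ be an integer, to be fixed below independently of $f$, and take $R$ so large that $\log R\ge x_1$ and $\sqrt R\ge10L$. Let $\Delta_n=D(X_n,L)$ be the disc with real centre for which $X_n^-=\log r_n$. We build a tree in which every vertex of depth $n$ carries the disc $\Delta_n$.

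Apply Theorem~\ref{thm:covering} to $\Delta_n$ with $\lambda=0$. By Lemma~\ref{lem:B} and property (a), we have $Y_a\ge100\sqrt R\ge1000L$ and
$$
|\log r_{n+1}|\le2\E^{B(\log r_n)}\le Y_a/50.
$$
Hence $|X_{n+1}|+2L\le Y_a/8$. Let $k_a$ be the number of integers $k$ such that $|2\pi Lk-Y_a|\le Y_a/8$, so that $k_a\asymp Y_a/L$. For these $k$, the discs $2\Delta_{n+1}+2\pi iLk$ are disjoint and lie in $D(iY_a,Y_a/4)$. A vertex of depth $n$ is given one child for each pair $(a,k)$, with weight $\mu_a/k_a$ and branch
$$
v\mapsto\varphi_{a,iY_a}(v+2\pi iLk),\qquad v\in2\Delta_{n+1}.
$$
By Lemma~\ref{lem:treejulia}, the limit set $\Lambda$ satisfies $\exp\Lambda\subseteq J(f)$. Also $\bigl|\log|f^n(z)|-\log r_n\bigr|\le2L$ for $z\in\exp\Lambda$ and $n\in\N$. So $\exp\Lambda$ lies in the set in the statement, with $C=\E^{2L}$.

The child $(a,k)$ has relative size $\rho\asymp t_a/Y_a$. Property (c) with $D=V_a$ gives $\mu_a\lesssim t_a/L^2$, and so $\mu_a/k_a\lesssim\rho/L$. We can therefore fix the absolute constant $L$ so that
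\begin{equation}\label{eq:gain}
\mu_a/k_a\le\rho/(2K).
\end{equation}
In particular, (M1) holds with $s=1$.

To check (M2) with $s=1$, it is enough to consider a disc $D$ of radius $t\le L$. The discs $V_a$ that meet $D$ and have $t_a\le t$ lie in $3D$, so by (c) their total weight is $\lesssim t/L$. Only $O(1)$ discs $V_a$ with $t_a>t$ can meet $D$, because they are disjoint. Fix one of them. By \eqref{eq:koebe1} applied to $\varphi_{a,iY_a}$, the piece of $(a,k)$ has diameter $\asymp t_a/k_a$, and its distance from the piece of $(a,k')$ is $\asymp|k-k'|t_a/k_a$. So $D$ contains $\lesssim tk_a/t_a$ of these pieces, and their total weight is $\lesssim t\mu_a/t_a\lesssim t/L^2$. This proves (M2), and Lemma~\ref{lem:mass} gives $\dimH\Lambda\ge1$.

Finally, suppose that $(\log r_n)$ is bounded. By (a), the numbers $Y_a$ are bounded above and the radii $t_a$ are bounded below, uniformly in $n$. Thus all the relative sizes are at least some $\rho_*>0$. Choose $s>1$ with $(\rho_*/K)^{s-1}\ge1/2$. Then \eqref{eq:gain} implies (M1) with exponent $s$. A disc of radius $t$ that contains a piece has $t/L\ge\rho_*/K$, so (M2) also holds with exponent $s$, for a larger constant $C_1$. Hence $\dimH\Lambda\ge s>1$. A constant sequence $(r_n)$ shows that $\dimH J(f)>1$.
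\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

To obtain fast escaping points we take $b=\pm Y_a$ instead, and let the radii of the discs grow along the orbit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(R_n)$ be as in Definition~\ref{dfn:fast}, and put $\varepsilon_n=1$ if $e_n=\infty$ and $\varepsilon_n=-1$ if $e_n=0$. Since $R$ is large, \eqref{eq:Mm} gives $\varepsilon_n\log R_n\ge x_0$ for all $n$. Write $q=q(f)$ and choose parameters as follows:
\begin{itemize}
\item if $q<\infty$, take any $s\in(1,1+1/q)$, take $p>q$ such that $\gamma:=1-p(s-1)>0$, and put $\lambda(L)=L^{1-p}$;
\item if $q=\infty$, put $s=\gamma=1$ and $\lambda(L)=0$.
\end{itemize}
By Lemma~\ref{lem:B}(iii), if $L_0$ is large, then Theorem~\ref{thm:covering} applies to the discs $D(\pm4L,L)$ with $\lambda=\lambda(L)$ for all $L\ge L_0$. We also assume that $3L_0\ge\log R$.

\smallskip
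\textit{The tree.} The root carries the disc $D(4\varepsilon_0L_0,L_0)$. Suppose that a vertex of depth $n$ carries the disc $D(4\varepsilon_nL,L)$, where $L\ge L_0$, and apply Theorem~\ref{thm:covering} to this disc. The vertex is given one child for each $a$, with weight $\mu_a$, disc $D(b,Y_a/4)$ and branch $\varphi_{a,b}$, where $b=\varepsilon_{n+1}Y_a$. The radius of the new disc is
\begin{equation}\label{eq:growth}
L'=Y_a/4\ge25\,\E^{B(3\varepsilon_nL)}\ge\E^{L}\ge L_0,
\end{equation}
so the construction can be continued. The child has relative size $\rho\asymp t_a/L$. Let $\Lambda$ be the limit set.

We claim that $3L\ge|\log R_n|$ at every vertex of depth $n$. This holds at the root. If it holds at a vertex of depth $n$, then Lemma~\ref{lem:B} and \eqref{eq:growth} give, for each child,
$$
|\log R_{n+1}|\le2\E^{B(\log R_n)}\le2\E^{B(3\varepsilon_nL)}\le3L',
$$
which proves the claim. Thus $\varepsilon_n\log|f^n(z)|\ge\varepsilon_n\log R_n$ for all $z\in\exp\Lambda$ and $n\in\N$. Together with Lemma~\ref{lem:treejulia}, this shows that
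\begin{equation}\label{eq:inclusion}
\exp\Lambda\subseteq A_e(f)\cap J(f).
\end{equation}

\smallskip
\textit{Hausdorff dimension.} Consider a vertex whose disc has radius $L$, and a disc $D$ of radius $t$. If $\lambda>0$, then $\min\{t,t^2/\lambda\}\le t^s\lambda^{1-s}$. So, for both choices of the parameters, property (c) gives
\begin{equation}\label{eq:frostman}
\sum_{V_a\subseteq D}\mu_a\lesssim(1+t)L^{-\gamma}(t/L)^s.
\end{equation}
Taking $D=V_a$, we obtain $\mu_a\lesssim L^{-\gamma}\rho^s$. Hence (M1) holds if $L_0$ is large.

For $t\le1$, the sum in \eqref{eq:frostman} is $\lesssim(t/L)^s$. For $t\ge1$, it is $\lesssim\min\{1,(t/L)^2\}\le(t/L)^s$, directly from (c). The piece in $V_a$ has diameter $\asymp t_a$, so if this piece lies in $D$, then $V_a$ lies in a fixed multiple of $D$. Hence (M2) holds, and Lemma~\ref{lem:mass} gives $\dimH\Lambda\ge s$.

\smallskip
\textit{Packing dimension.} Let $O$ be an open set that meets $\Lambda$, let $(\omega_n)$ be the path of a point of $\Lambda\cap O$, and write $L_n=L_{\omega_n}$ and $\delta_n=\delta_{\omega_n}$. For large $n$ we have $\Phi_{\omega_n}(\overline{\Delta_{\omega_n}})\subseteq O$. By (a), $\rho_{\omega_{j+1}}\gtrsim L_j^{-1}(\log L_{j+1})^{-2}$. Since $L_{j+1}\ge\E^{L_j}$, it follows from \eqref{eq:delta} that
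\begin{equation}\label{eq:small}
\log\frac{\delta_0}{\delta_n}\le\sum_{j=0}^{n-1}\bigl(\log L_j+2\log\log L_{j+1}+O(1)\bigr)=o(\log L_n).
\end{equation}
Each of the discs $V_a$ in $\Delta_{\omega_n}$ contains a point of $\Phi_{\omega_n}^{-1}(\Lambda)$. By (a) and (c), those that meet a given set of diameter at most $K$ have total weight $\lesssim L_n^{-2}$. So, by \eqref{eq:koebe1}, any cover of $\Lambda\cap O$ by sets of diameter at most $\delta_n/L_n$ has $\gtrsim L_n^2$ members, for large $n$. By \eqref{eq:small}, $\Lambda\cap O$ has upper box dimension $2$. If all the non-empty relatively open subsets of a compact set have the same upper box dimension, then this number is its packing dimension \cite[Corollary~3.9]{Fal03}. Therefore $\dimP\Lambda=2$.

\smallskip
\textit{Localisation.} The iterates of $f$ omit $0$ and $\infty$ and are not normal in $U$, so $\bigcup_nf^n(U)=\CS$ by Montel's theorem. By \eqref{eq:inclusion} and complete invariance,
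$$
\exp\Lambda\subseteq\bigcup_{n\in\N}f^n\bigl(A_e(f)\cap J(f)\cap U\bigr).
$$
Hence $A_e(f)\cap J(f)\cap U$ has packing dimension $2$ and Hausdorff dimension at least $s$. If $q<\infty$, we now let $s\to1+1/q$.

Finally, if $g$ and $h$ have finite order, then $\log\log\log M(r)=O(|\log r|)$, and so $q(f)=1$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

The case $q=1$ of Theorem~\ref{thm:sharp} follows from Theorem~\ref{thm:main} with $f(z)=\exp(z+1/z)$, so we fix $q\in(1,\infty]$. We use an entire function that is large only in a thin region. Functions of this kind were used to obtain small dimensions in the entire setting by Stallard \cite{Sta00} and by Rempe and Stallard \cite{RS10}. Their construction by a Cauchy integral is classical, and we include the details that we need.

On the right half-plane, let $\theta(\zeta)=\zeta^{1/q}$ if $q<\infty$ and $\theta(\zeta)=\log\zeta$ if $q=\infty$, with principal values, and let $\Theta=\exp\circ\,\theta$. Put
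$$
S_\alpha:=\{\zeta:\re\zeta>\sigma-\alpha,\ |\im\zeta|<\alpha\},\qquad\Omega_\alpha:=\Theta(S_\alpha).
$$
Here $\sigma$ is chosen so large that $\re\theta>1$, $|\im\theta|<1$, $|\theta'|\le1$ and $1\le|\Theta'(\zeta)|\le\E^{|\zeta|}$ in $S_5$. Then $\Theta$ is univalent in $S_5$, and we define $H:=\exp\circ\exp\circ\,\Theta^{-1}$ in $\Omega_5$.

\begin{lem}\label{lem:g}
There is an entire function $g$ such that $g-H$ is bounded in $\Omega_2$ and $g$ is bounded outside $\Omega_2$.
\end{lem}

\begin{proof}
If $\zeta\in S_5$ and $2\le|\im\zeta|\le4$, then $|H(\Theta(\zeta))|\le\exp(-\frac25\E^{\re\zeta})$. So $H$ is bounded on $\overline{\Omega_4}\setminus\Omega_2$ and is integrable with respect to arc length on $\partial\Omega_2$ and $\partial\Omega_4$. For $\alpha=2,4$, orient $\partial\Omega_\alpha$ so that $\Omega_\alpha$ lies to its right, and put
$$
g_\alpha(z):=\frac1{2\pi i}\int_{\partial\Omega_\alpha}\frac{H(t)}{t-z}\,dt,\qquad z\notin\partial\Omega_\alpha.
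$$
By Cauchy's formula and the decay of $H$, the difference $g_2-g_4$ equals $H$ in $\Omega_4\setminus\overline{\Omega_2}$, and vanishes in $\Omega_2$ and outside $\overline{\Omega_4}$. Hence there is an entire function $g$ which, for both values of $\alpha$, equals $g_\alpha+H$ in $\Omega_\alpha$ and $g_\alpha$ outside $\overline{\Omega_\alpha}$.

Since $|\Theta'|\ge1$, Koebe's one-quarter theorem gives $\dist(\partial\Omega_2,\partial\Omega_4)\ge1/2$. So each $z$ is at distance at least $1/4$ from one of the two curves, and the corresponding value $g_\alpha(z)$ is bounded independently of $z$. As $H$ is bounded on $\overline{\Omega_4}\setminus\Omega_2$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
With $g$ as in Lemma~\ref{lem:g}, let $f(z)=\exp\bigl(g(z)+g(1/z)\bigr)$. Its lift $F(w)=g(\E^w)+g(\E^{-w})$ is even and $2\pi i$-periodic. On the half-plane $\mathbb H=\{\xi:\re\xi>\E^\sigma\}$ put $\Psi(\xi)=\theta(\log\xi)$, and let
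$$
T:=\Psi(\mathbb H),\qquad T^*:=\bigl(T\cup(-T)\bigr)+2\pi i\Z.
$$
We have $\log\mathbb H\subseteq S_2$, and $H$ is bounded in $\Omega_2\setminus\exp T$. By Lemma~\ref{lem:g}, $F$ is bounded outside $T^*$, and
\begin{equation}\label{eq:model}
F(\Psi(\xi))=\E^\xi+O(1),\qquad|\Psi'(\xi)|\le1/|\xi|,\qquad\text{for }\xi\in\mathbb H.
\end{equation}
If $q<\infty$, it follows that, for large $x$,
$$
\exp\exp(x^q)-O(1)\le\log M(\E^{\pm x})\le\exp\exp\bigl((x+1)^q\bigr)+O(1).
$$
If $q=\infty$, then $\log M(\E^{x})\ge\exp\exp\exp x-O(1)$. In both cases $q(f)=q$. By Theorem~\ref{thm:main}, it remains to show that $\dimH I(f)\le s$ for each $s\in(1+1/q,2)$. From now on, implicit constants may depend on $f$ and $s$.

Let $\mathcal H(Z)$ denote the $s$-dimensional Hausdorff content of $Z$, that is, the infimum of $\sum_j(\diam U_j)^s$ over all countable covers $(U_j)$ of $Z$. Choose a finite $p\in(1,q]$ with $p(s-1)>1$, and choose $\gamma$ with
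$$
0<\gamma<\min\{s-1,\ p(s-1)-1\}.
$$
The points $x+iy\in T$ satisfy $x>1$ and $|y|\lesssim x^{1-p}$. So, for each integer $j\ge1$, the part of $T$ with $j\le x\le j+1$ can be covered by $O(j^{p-1})$ squares of side $j^{1-p}$. Its content is therefore $\lesssim j^{-(p-1)(s-1)}\le j^{s-2-\gamma}$. For $Y\ge1$, the disc $D(0,Y)$ meets $O(Y)$ of the copies of $T$ that form $T^*$, and hence
\begin{equation}\label{eq:content}
\mathcal H\bigl(T^*\cap D(0,Y)\bigr)\lesssim Y\sum_{1\le j\le Y}j^{s-2-\gamma}\lesssim Y^{s-\gamma}.
\end{equation}

For a large number $R$, put
\begin{gather*}
Z_n:=\{w:|F^j(w)|\ge R\text{ for }1\le j\le n+1\},\\
\beta_n:=\sup_{Y\ge1}Y^{\gamma-s}\,\mathcal H\bigl(Z_n\cap D(0,Y)\bigr).
\end{gather*}
Since $Z_n\subseteq Z_0\subseteq T^*$, these numbers are finite by \eqref{eq:content}. We claim that $\beta_{n+1}\le\beta_n/2$ for all $n$ if $R$ is large enough.

If $\Psi(\xi)\in Z_{n+1}$, then $F(\Psi(\xi))\in Z_n$ and, by \eqref{eq:model}, $\xi$ lies in a square $Q=[u,u+1]+i[k,k+1]$ with $u,k\in\Z$ and $u\ge\log R-2$. By Cauchy's inequality, the error term in \eqref{eq:model} has uniformly bounded derivative on these squares. So, for large $R$ and $\xi,\xi'\in Q$, we have $|F(\Psi(\xi))|<\E^{u+2}$ and
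$$
|F(\Psi(\xi))-F(\Psi(\xi'))|\gtrsim\E^u|\xi-\xi'|\gtrsim\E^u|u+ik|\,|\Psi(\xi)-\Psi(\xi')|.
$$
It follows that
$$
\mathcal H\bigl(Z_{n+1}\cap\Psi(Q)\bigr)\lesssim\frac{\mathcal H\bigl(Z_n\cap D(0,\E^{u+2})\bigr)}{\E^{su}|u+ik|^s}\lesssim\frac{\beta_n\E^{-\gamma u}}{|u+ik|^s}.
$$
Since $s>1$, summing over $k$ and $u$ gives $\mathcal H(Z_{n+1}\cap T)\lesssim R^{-\gamma}\beta_n$. The set $Z_{n+1}$ is invariant under $w\mapsto-w$ and $w\mapsto w+2\pi i$, so
$$
\mathcal H\bigl(Z_{n+1}\cap D(0,Y)\bigr)\lesssim YR^{-\gamma}\beta_n\le Y^{s-\gamma}R^{-\gamma}\beta_n,\quad\text{for }Y\ge1.
$$
The implicit constant does not depend on $R$ or $n$, and the claim follows.

Thus $Z:=\bigcap_nZ_n$ has zero content in every disc, and so $\dimH Z\le s$. If $\E^w\in I(f)$, then $|\re F^n(w)|\to\infty$, and hence $F^n(w)\in Z$ for some $n$. Therefore $I(f)\subseteq\bigcup_nf^{-n}(\exp Z)$, and $\dimH I(f)\le s$.
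\end{proof}

\end{document}
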